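\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\A{{\cal A}}
\def\H{{\cal H}}
\def\M{{\cal M}}
\def\P{{\cal P}}
\def\h{{\bf h}}
\def\RR{{\bf R}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Core Conditions for Endomorphism Semigroups\\ and Lightlike Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davidson obtained a converse to the theorems of Borchers and Wiesbrock on
lightlike translations under a local existence condition, and conjectured that
a core condition on the generator $H$ would do instead. We prove this
conjecture with no assumption of positivity or covariance, which extends the
Bratteli--Haagerup theorem to endomorphism semigroups. For lightlike
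translations we show that a core for $H^{1/2}$ is already enough, and that TCP
covariance need not be assumed. Counterexamples show that neither exponent,
$1$ or $1/2$, can be lowered. It follows that every modular covariant
derivation of positive energy extends to the generator of an endomorphism
semigroup, and that isotony of wedge algebras is equivalent, given covariance
and the spectral condition, to a form core condition on the Hamiltonian.
\end{abstract}

\section{Introduction}

Let $\M$ be a von Neumann algebra on a Hilbert space $\H$, with a cyclic and
separating vector $\Omega$, Tomita operator $S=J\Delta^{1/2}$, and modular
group $\sigma_t$. Let $U(a)=e^{iaH}$ be a strongly continuous one-parameter
unitary group. The model to keep in mind is the algebra of the wedge
$W_R=\{x:x_1>|x_0|\}$, with $\Omega$ the vacuum and $U(a)$ the translations
along $\hat x_0+\hat x_1$. There one has the TCP relation $JU(a)J=U(-a)$, and
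the following four properties:
\begin{itemize}\itemsep0pt
\item[(a)] $\Delta^{it}U(a)\Delta^{-it}=U(e^{-2\pi t}a)$ for all real $a$ and $t$;
\item[(b)] $H\geq0$;
\item[(c)] $U(a)\M U(-a)\subset\M$ for all $a\geq0$;
\item[(d)] $U(a)\Omega=\Omega$ for all $a$.
\end{itemize}

Borchers \cite{Bo} proved that (b), (c) and (d) imply (a) and the TCP
relation, and Wiesbrock \cite{Wi} recovered (b) from the other properties. In
fact (a) alone implies (d), and (a) and (c) imply (b) \cite[Theorem 8]{Da}.
The implication that needs a further hypothesis is the one leading to (c). Put
\[
\M_\epsilon=\{X:U(a)XU(-a)\in\M\text{ for }0\leq a\leq\epsilon\},\qquad
\M_+=\bigcup_{\epsilon>0}\M_\epsilon .
\]
The main theorem of Davidson \cite[Theorem 8]{Da} derives (c) from (a), (b)
and the TCP relation, provided that $\Omega$ is cyclic for $\M_+$. A later
converse of K\"oster \cite[Theorem 3]{Ko}, based on work of Borchers, assumes
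instead that $\ip{Y\Omega}{U(a)X\Omega}\geq0$ for all $a\geq0$ and all
positive $X\in\M$, $Y\in\M'$. Both hypotheses require knowledge of the action
of $U(a)$ on $\M$ for nonzero $a$.

For automorphism groups an infinitesimal hypothesis suffices. Let $D(\delta)$
be the set of $X\in\M$ such that $XD(H)\subset D(H)$ and $i[H,X]$ extends to an
element $\delta(X)$ of $\M$. For $s>0$ consider the condition
\begin{itemize}
\item[$(C_s)$] $D(\delta)\Omega$ is a core for $|H|^s$,
\end{itemize}
which becomes weaker as $s$ decreases. Bratteli and Haagerup \cite{BH} proved
that if (d) and $(C_1)$ hold and $H$ commutes strongly with $\Delta$, then
$U(a)\M U(-a)=\M$ for all $a$. Davidson remarked that their proof does not
carry over to endomorphisms. He conjectured \cite[end of Section III]{Da} that
$(C_1)$ could nevertheless replace his local existence conditions, so that (c)
would follow from (d), $(C_1)$, and the inclusions $U(a)R\subset R$ for
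$a\geq0$, where $R=\overline{\M^{\rm sa}\Omega}$.

We prove this conjecture (Theorem \ref{core}). For lightlike translations we
go further: (a), (b) and $(C_{1/2})$ imply both (c) and the TCP relation
(Theorems \ref{form} and \ref{omnibus}). Both core conditions are also
necessary. One would like to assume only that $\delta$ is densely defined, but
this is not possible. The first theorem fails if $(C_s)$ is assumed only for
all $s<1$, and the second fails if it is assumed only for all $s<1/2$
(Theorems \ref{sharp1} and \ref{sharp2}). What does survive without a core
condition is that the derivation extends to a generator, possibly implemented
by a different unitary group (Theorem \ref{fried}).

The proofs reverse two known consequences of (c). One is the monotonicity of
transition amplitudes, which comes from the variational formulas of Pusz,
Woronowicz and Uhlmann \cite{PW,Uh}. The other is the behavior of the energy
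under the Connes cocycle flow, together with the energy bound for vectors in
the natural cone. These were found by Ceyhan and Faulkner \cite{CF} for
half-sided modular inclusions; see also \cite{HL,Fa}. We establish such
statements from infinitesimal data, without (c), and deduce (c) from them.

Section II collects commutation relations and facts about the natural cone.
Section III proves Davidson's conjecture and its sharpness, and Section IV
treats lightlike translations. Section V applies the results to isotony of
local algebras.

\section{Commutation Relations and Positive Cones}

Inner products are linear on the right, $\omega=\ip{\Omega}{\cdot\,\Omega}$,
and $\Omega$ need not be normalized. The set $D(\delta)$ is a unital
$*$-algebra and $\delta$ is a $*$-derivation. For $X\in D(\delta)$ the function
$a\mapsto U(a)XU(-a)$ is Lipschitz in norm, and has strong derivative
$\delta(X)$ at $0$. Under (d) we have $\delta(X)\Omega=iHX\Omega$ and
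$\omega\circ\delta=0$. When $H\geq0$ we write $q(\xi)=\|H^{1/2}\xi\|^2$, with
$q=+\infty$ outside $D(H^{1/2})$. This function is lower semicontinuous on
$\H$. Condition (a) implies (d), leaves $D(\delta)$ invariant under
$\sigma_t$, and gives (the second relation when $H\geq0$)
\begin{equation}\label{scale}
\delta\circ\sigma_t=e^{2\pi t}\sigma_t\circ\delta,\qquad
q(\Delta^{it}\xi)=e^{2\pi t}q(\xi).
\end{equation}

The first lemma shows that the core conditions are necessary. It also shows
that our theorems contain the criteria of \cite{Da}.

\begin{lemma}\label{nec}
Assume {\rm(d)}. Suppose that $\Omega$ is cyclic for some $\M_\epsilon$, or
that $H\geq0$ and $\Omega$ is cyclic for $\M_+$. Then $(C_1)$ holds. In
particular {\rm(c)} and {\rm(d)} imply $(C_1)$.
\end{lemma}

\begin{proof}
Let $\psi$ be orthogonal to $(1\pm iH)D(\delta)\Omega$; we must show $\psi=0$.
If $X\in\M_\epsilon$ and $f\in C_c^\infty(0,\epsilon)$, then
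$\int f(a)U(a)XU(-a)\,da\in D(\delta)$. Hence
$\phi(a)=\ip{\psi}{U(a)X\Omega}$ satisfies $\phi\pm\phi'=0$ as a distribution
on $(0,\epsilon)$, and $\phi(a)=e^{\mp a}\phi(0)$ on $[0,\epsilon]$. In the
first case this gives $U(-\epsilon)\psi=e^{\mp\epsilon}\psi$, so $\psi=0$. In
the second case $\phi$ is the boundary value of a bounded analytic function in
the upper half-plane. The formula then holds for all real $a$, which forces
$\phi(0)=0$. Thus $\psi\perp\M_+\Omega$.
\end{proof}

\begin{lemma}\label{tcp}
If {\rm(a)} and {\rm(b)} hold, then
$\Delta^{1/4}U(a)\supset e^{-aH}\Delta^{1/4}$ for $a\geq0$. If $(C_{1/2})$
also holds, then $JHJ=H$, that is, $JU(a)J=U(-a)$.
\end{lemma}

\begin{proof}
The first assertion is standard (compare \cite{Da,Ko}). One continues the
identity $\Delta^{it}U(a)=U(e^{-2\pi t}a)\Delta^{it}$ to $t=-i/4$ between
entire vectors of $\Delta$; along the way $e^{-2\pi t}a$ stays in the closed
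upper half-plane.

For the second, let $X\in D(\delta)$, $f_n(t)=\sqrt{n/\pi}\,e^{-nt^2}$ and
$\xi_n=\int f_n(t)\Delta^{it}X\Omega\,dt$. By (\ref{scale}),
$iH\xi_n=\int e^{2\pi t}f_n(t)\Delta^{it}\delta(X)\Omega\,dt$, so
$\xi_n\to X\Omega$ in the graph norm of $H$. Using $J=\Delta^{1/2}S$ and
shifting the contour, we find
\begin{align*}
J\xi_n&=\int f_n(t+i/2)\Delta^{it}X^*\Omega\,dt,\\
J\,iH\xi_n&=\int e^{2\pi(t+i/2)}f_n(t+i/2)\Delta^{it}\delta(X^*)\Omega\,dt
=-iHJ\xi_n .
\end{align*}
Thus $q(J\xi_n)=q(\xi_n)$. By $(C_{1/2})$ and semicontinuity, $q\circ J\leq q$
on $\H$. Since $J^2=1$, equality holds.
\end{proof}

Let $\P=\overline{\Delta^{1/4}\M^+\Omega}$ be the natural cone, where $\M^+$
denotes the positive elements. The following facts are in \cite{Ar,AM} and
\cite[Section 2.5.4]{BR}. The cone is self-dual and pointwise fixed by $J$. For
each $\xi\in\H$ there is a unique $\xi^\natural\in\P$ that defines the same
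functional on $\M$ as $\xi$. The vector $(J\xi)^\natural$ defines the same
functional on $\M'$ as $\xi$. If $J\xi=\xi$, then $\xi=\xi_+-\xi_-$ with
$\xi_\pm\in\P$ orthogonal, and $\xi^\natural=\xi_++\xi_-$. The map
$X\mapsto\Delta^{1/4}X\Omega$ sends $\{X\in\M:0\leq X\leq1\}$ onto
$\P\cap(\Omega-\P)$.

For cyclic and separating $\xi$ and $\eta$, let $S_{\xi,\eta}$ be the closure
of $X\eta\mapsto X^*\xi$ ($X\in\M$), and let
$\Delta_{\xi,\eta}=S_{\xi,\eta}^*S_{\xi,\eta}$. Then
$\Delta_{\xi,\Omega}^{1/2}\Omega=\xi^\natural$ and
$\ip{\eta}{\Delta_{\xi,\eta}^{1/2}\eta}=\ip{\xi^\natural}{\eta^\natural}$. The
Connes cocycle $\Delta_{\xi,\Omega}^{it}\Delta^{-it}$ is a unitary in $\M$. We
also need the inequality of Araki and Yamagami \cite{AY}:
\begin{equation}\label{ay}
\|\xi^\natural-\eta^\natural\|\leq\sqrt2\,\|\xi-\eta\|\qquad(\xi,\eta\in\H).
\end{equation}

Our computations will apply to vectors $G\Omega$ with $G\in D(\delta)$
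invertible. To reach other vectors we use the \emph{amplified system}. This
consists of $\tilde\M=M_2(\M)$ acting by left multiplication on
$M_2(\H)=\H\otimes M_2$, with $\tilde\Omega=\Omega\otimes1$ and
$\tilde U(a)=U(a)\otimes1$. Here $\tilde\Delta=\Delta\otimes1$ and
$\tilde J(\xi\otimes x)=J\xi\otimes x^*$. The conditions (a), (b), (d),
$(C_s)$ and $U(a)R\subset R$ all pass to this system. For $\epsilon>0$ put
\[
\xi^\epsilon=\begin{pmatrix}\epsilon\Omega&\xi\\0&\epsilon\Omega\end{pmatrix}.
\]
If $\xi\in D(\delta)\Omega$, then $\xi^\epsilon=G\tilde\Omega$ with
$G\in D(\tilde\delta)$ invertible. By (\ref{ay}), as $\epsilon\to0$,
\begin{equation}\label{amp}
(\xi^\epsilon)^\natural\to\xi^\natural\otimes e_{11},\qquad
(\tilde J\xi^\epsilon)^\natural\to(J\xi)^\natural\otimes e_{22}.
\end{equation}

\section{Endomorphism Semigroups}

In this section neither (a) nor (b) is assumed. Since $D(S)=R+iR$, the
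inclusion $U(a)R\subset R$ means that $SU(a)\supset U(a)S$. We study the
transition amplitude $\Phi(\xi,\eta)=\ip{\xi^\natural}{\eta^\natural}$, which
by (\ref{ay}) is Lipschitz on bounded sets.

\begin{lemma}\label{dini}
Assume {\rm(d)} and that $U(a)R\subset R$ for $a\geq0$. Let $F,G\in D(\delta)$
be invertible in $\M$, and put $\xi=G\Omega$, $\eta=F\Omega$. Then
\[
\limsup_{a\downarrow0}\frac{\Phi(\xi+iaH\xi,\eta+iaH\eta)-\Phi(\xi,\eta)}{a}
\leq0 .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ the spectral theorem gives
\[
\Phi_\lambda(\xi,\eta):=
\ip{\eta}{\Delta_{\xi,\eta}(\lambda+\Delta_{\xi,\eta})^{-1}\eta}
=\inf_{X\in\M}\left\{\|(1-X)\eta\|^2+\lambda^{-1}\|X^*\xi\|^2\right\}.
\]
The substitution $X\to1-X^*$ shows that
$\Phi_\lambda(\xi,\eta)=\lambda^{-1}\Phi_{1/\lambda}(\eta,\xi)$. The integral
formula for the square root therefore becomes
\begin{equation}\label{int}
\Phi(\xi,\eta)=\frac1\pi\int_0^\infty\Phi_\lambda(\xi,\eta)\frac{d\lambda}{\sqrt\lambda}
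=\frac1\pi\int_0^1\big(\Phi_\lambda(\xi,\eta)+\Phi_\lambda(\eta,\xi)\big)
\frac{d\lambda}{\sqrt\lambda}.
\end{equation}
As $X$ runs over $\M$, the vector $\chi=G^*XF\Omega$ runs over the core
$\M\Omega$ of $S$. Hence
\begin{equation}\label{var}
\Phi_\lambda(G\Omega,F\Omega)=\min_{\chi\in D(S)}
\left\{\|F\Omega-(G^*)^{-1}\chi\|^2+\lambda^{-1}\|(F^*)^{-1}S\chi\|^2\right\}.
\end{equation}
Let $\chi_\lambda$ be the minimizer. The minimum is at most $\|\eta\|^2$, so
$\|\chi_\lambda\|$ and $\lambda^{-1/2}\|S\chi_\lambda\|$ are bounded
independently of $\lambda$.

For small $a>0$ the operator $G_a=G+a\delta(G)\in\M$ is invertible, and
$G_a\Omega=\xi+iaH\xi$. Put $\hat G_a=U(-a)G_aU(a)$, and define $F_a$ and
$\hat F_a$ in the same way. Use $U(a)\chi_\lambda$ as a trial vector in
(\ref{var}) for $G_a$ and $F_a$. Since $SU(a)\supset U(a)S$, we get
\[
\Phi_\lambda(G_a\Omega,F_a\Omega)\leq
\|\hat F_a\Omega-(\hat G_a^*)^{-1}\chi_\lambda\|^2
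+\lambda^{-1}\|(\hat F_a^*)^{-1}S\chi_\lambda\|^2 .
\]
The operators $(\hat G_a-G)/a$ are uniformly bounded, and they and their
adjoints tend strongly to $0$. So $((\hat G_a^*)^{-1}-(G^*)^{-1})/a$ is
uniformly bounded and tends strongly to $0$. The same holds for $F$. The
right-hand side above thus differs from $\Phi_\lambda(\xi,\eta)$ by a quantity
that is $o(a)$ for each $\lambda$, and $O(a)$ uniformly in $\lambda$. We may
exchange $F$ and $G$ in this argument. Dominated convergence in (\ref{int})
now gives the result.
\end{proof}

\begin{theorem}\label{core}
Assume {\rm(d)}. Then $U(a)\M U(-a)\subset\M$ for all $a\geq0$ if and only if
$U(a)R\subset R$ for all $a\geq0$ and $D(\delta)\Omega$ is a core for $H$.
\end{theorem}

\begin{proof}
The inclusion for $R$ is clearly necessary, and the core condition is
necessary by Lemma \ref{nec}. For the converse fix $b,\epsilon>0$, and let
$\Psi(\xi,\eta)=\tilde\Phi(\xi^\epsilon,\eta^\epsilon)$, computed in the
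amplified system. This function is Lipschitz on bounded sets. By Lemma
\ref{dini} for the amplified system, it satisfies the inequality of that lemma
for \emph{all} $\xi,\eta\in D(\delta)\Omega$.

Let $\xi,\eta\in D(H)$. The curve $\gamma(a)=(U(a)\xi,U(a)\eta)$,
$0\leq a\leq b$, is continuous in the graph norm of $H$, and
$\gamma'=iH\gamma$. Interpolate it linearly on finer and finer partitions, and
use $(C_1)$ to move the vertices slightly in graph norm. We obtain piecewise
linear curves $\gamma_n$ in $D(\delta)\Omega\times D(\delta)\Omega$ such that
$\gamma_n\to\gamma$ and $\gamma_n'-iH\gamma_n\to0$ uniformly. Each
$\Psi\circ\gamma_n$ is Lipschitz, and almost everywhere
\[
(\Psi\circ\gamma_n)'(a)\leq C\,\|\gamma_n'(a)-iH\gamma_n(a)\|,
\]
with $C$ independent of $n$. Integrating and letting $n\to\infty$ gives
$\Psi(\gamma(b))\leq\Psi(\gamma(0))$. Letting $\epsilon\to0$ and using
(\ref{amp}), we get $\Phi(U(b)\xi,U(b)\eta)\leq\Phi(\xi,\eta)$. By continuity
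this holds for all $\xi,\eta\in\H$. Since $\|\xi^\natural\|=\|\xi\|$, it is
equivalent to
\[
\|(U(-b)\xi)^\natural-(U(-b)\eta)^\natural\|\leq\|\xi^\natural-\eta^\natural\|
\qquad(\xi,\eta\in\H).
\]
Take $\eta=u\xi$ with $u\in\M'$ unitary. The right-hand side vanishes, so
$U(-b)\xi$ and $U(-b)u\xi$ define the same functional on $\M$. As $\xi$ is
arbitrary, $u^*U(b)XU(-b)u=U(b)XU(-b)$ for every $X\in\M$. Hence
$U(b)XU(-b)\in\M''=\M$.
\end{proof}

Applied to both $U(a)$ and $U(-a)$, this gives a new proof of the
Bratteli--Haagerup theorem in the form quoted in \cite[Theorem 4]{Da}.

We turn to counterexamples. Both will be obtained by adding a singular
two-particle interaction to a second quantized generator. Let
$\h=\h_1\oplus\h_2\oplus\h_{\bar1}\oplus\h_{\bar2}$ be a Hilbert space with a
conjugation $j$ exchanging $\h_i$ and $\h_{\bar\imath}$. Let $d$ be a positive
injective self-adjoint operator, reduced by the summands, with $jdj=d^{-1}$,
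and put $\tau=jd^{1/2}$. Let $\H$ be the full Fock space over $\h$, with vacuum
$\Omega$ and left creation operators $L(f)$. Let $\M$ be generated by the
bounded operators
\[
c(f)=L(f)+L(\tau f)^*,\qquad f\in D(\tau).
\]
By \cite{Sh}, $\Omega$ is cyclic and separating for $\M$, and on
$\h^{\otimes n}$ we have $\Delta^{it}=(d^{it})^{\otimes n}$ and
$J(f_1\otimes\dots\otimes f_n)=jf_n\otimes\dots\otimes jf_1$.

Let $p$ be self-adjoint on $\h$ and reduced by the summands, with
$jpj=\theta p$ for a fixed sign $\theta$. Write $p_i$ for its part in $\h_i$,
and $h_0=p_1\otimes1+1\otimes p_2$. Let $h$ be another self-adjoint operator on
$\h_1\otimes\h_2$. The space $\H$ is a direct sum of tensor products indexed by
words in the letters $1,2,\bar1,\bar2$. Occurrences of $12$ and $\bar2\bar1$ in
a word cannot overlap. So each word splits uniquely into blocks, namely these
pairs and the remaining single letters. On each summand let $H$ be the sum over
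the blocks of $h$ (for $12$), $\theta JhJ$ (for $\bar2\bar1$), and $p$ (for a
single letter). Then $H$ is self-adjoint, $H\Omega=0$, and $JHJ=\theta H$.

We write $\odot$ for algebraic tensor products, and use the following remark.
If $E_i$ is a core for $|A_i|^s$, where the $A_i$ are self-adjoint, then
$\bigodot_iE_i$ is a core for $|A|^s$ when $A$ is the sum or the product of the
$A_i$ on the tensor product. Indeed, $\bigotimes_i(1+|A_i|)^s$ maps
$\bigodot_iE_i$ onto a dense set, and $(1+|A|)^s\bigotimes_i(1+|A_i|)^{-s}$ is
bounded with dense range.

\begin{lemma}\label{fock}
Let $0<s<1$, let $D_i\subset D(p_i)$ be subspaces for $i=1,2$, and put
$D=D_1+D_2+jD_1+jD_2$. Suppose that:
\begin{itemize}\itemsep0pt
\item[\rm(i)] $D+pD\subset D(\tau)$, $\tau D=D$, and $\tau p=-p\tau$ on $D$;
\item[\rm(ii)] $h\neq h_0$, but $h$ is defined and equal to $h_0$ on
$D_1\odot D(p_2)+D(p_1)\odot D_2$;
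\item[\rm(iii)] $D_i$ is a core for $|p_i|^s$, and $D_1\odot D_2$ is a core
for $|h|^s$.
\end{itemize}
Then $(C_s)$ holds and {\rm(c)} fails.
\end{lemma}

\begin{proof}
Let $f\in D$. We claim that $HL(f)=L(f)H+L(pf)$ on the core of $H$ spanned by
tensor products of vectors in the domains of the block operators. Prefixing a
letter to a word just adds a one-letter block, unless $1$ is placed before $2$,
or $\bar2$ before $\bar1$. In those two cases the claim follows from (ii).
Consequently $L(f)$ and $L(f)^*$ preserve $D(H)$, with $i[H,L(f)]=L(ipf)$ and
$i[H,L(f)^*]=L(ipf)^*$. By (i), $c(f)\in D(\delta)$ and $\delta(c(f))=c(ipf)$.
By induction on $n$, $D(\delta)\Omega$ contains every $D^{\odot n}$. These span
a core for $|H|^s$ by (iii) and the remark above.

Suppose that (c) holds, and let $a\geq0$ and $f\in D$. Then
$U(a)c(f)U(-a)\Omega=e^{iap}f$ lies in $D(S)\cap\h=D(\tau)$. Since $\Omega$ is
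separating, $U(a)c(f)U(-a)=c(e^{iap}f)$. For $f_i\in D_i$ we have
$c(f_1)c(f_2)\Omega=f_1\otimes f_2$, and so
$e^{iah}(f_1\otimes f_2)=e^{iap}f_1\otimes e^{iap}f_2$. This gives $h=h_0$, a
contradiction.
\end{proof}

Both examples use the sequences
\[
N_0=1,\qquad N_n=\exp(\exp N_{n-1}),\qquad
\mu_n=N_n/\log N_n=N_ne^{-N_{n-1}}\quad(n\geq1).
\]
Note that $N_n^s/\mu_n\to0$ for every $s<1$.

\begin{theorem}\label{sharp1}
There is a system with $\Delta=1$ in which {\rm(d)} holds, $U(a)R=R$ for all
$a$, and $(C_s)$ holds for every $s<1$, but {\rm(c)} fails.
\end{theorem}

\begin{proof}
Let $\h_1$ and $\h_2$ have orthonormal bases $e_n$ indexed by the odd and by
the nonzero even integers respectively. Let $\h_{\bar\imath}$ be the conjugate
spaces. Take $d=1$, $\theta=-1$, and $pe_n={\rm sgn}(n)N_{|n|}e_n$. Then
$R=\{\xi:J\xi=\xi\}$ and $JU(a)J=U(a)$, so $U(a)R=R$.

Define $\ell_i(u)=\sum_n\mu_{|n|}u_n$ on $D(p_i)$, and let $D_i$ consist of the
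finitely supported vectors in $\ker\ell_i$. Condition (i) is clear. For
finitely supported $u$, the vectors $u-\ell_i(u)e_n/\mu_n\in D_i$ tend to $u$
in the graph norm of $|p_i|^s$ as $n\to+\infty$. So $D_i$ is a core for
$|p_i|^s$.

The eigenvalue $E_{mn}$ of $h_0$ on $e_m\otimes e_n$ satisfies
$|E_{mn}|\geq N_r/2$, where $r=\max(|m|,|n|)$. Put
$g_{mn}=\mu_{|m|}\mu_{|n|}/E_{mn}$. Since $|m|\neq|n|$, we have
$|g_{mn}|\leq2N_{r-1}e^{-N_{r-1}}$. Thus $g\in\h_1\otimes\h_2$, while
$g\notin D(h_0)$. The restriction of $h_0$ to
\[
D_0=\{\psi\in D(h_0):\ip{g}{h_0\psi}=0\}
\]
is therefore closed, densely defined and symmetric, with deficiency indices
$(1,1)$. Define $h(\psi+zg)=h_0\psi$ for $\psi\in D_0$ and complex $z$. This is
a proper symmetric extension, hence self-adjoint. Since
$\ip{g}{h_0(u\otimes v)}=\ell_1(u)\ell_2(v)$, condition (ii) holds.

Let $\cal C$ be the closure of $D_1\odot D_2$ in the graph norm of $|h|^s$. We
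show that $D(h)\subset\cal C$, using the inequality
$\||h|^s\psi\|\leq\|\psi\|^{1-s}\|h\psi\|^s$. If $u\in D_1$, then
$u\otimes e_n/\mu_n$ lies in $D_0$ and has graph norm $O(N_n^s/\mu_n)$ for
$|h|^s$. Hence $u\otimes v\in\cal C$ for every finitely supported $v$. The same
holds with the factors exchanged. These tensors span the finitely supported
vectors of $D_0$, which are dense in $D_0$ for the graph norm of $h$. So
$D_0\subset\cal C$.

Finally let $g^{(r)}$ be the truncation of $g$ to $|m|,|n|\leq r$. Since
$E_{-m,-n}=-E_{mn}$, we have $g^{(r)}\in D_0$. Moreover
\[
\|g-g^{(r)}\|=O(e^{-N_r/2}),\qquad
\|h(g-g^{(r)})\|=\|h_0g^{(r)}\|\leq2rN_r^2 .
\]
Hence $g\in\cal C$. This proves (iii) for every $s<1$, and Lemma \ref{fock}
applies.
\end{proof}

\section{Lightlike Translations}

Under (a) and (b) the natural object is the quadratic form $q$. The next lemma
is a version of the formula of Ceyhan and Faulkner \cite[Lemma 2]{CF} for the
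energy along the cocycle flow. Its point is that (c) is not assumed.

\begin{lemma}\label{flow}
Assume {\rm(a)} and {\rm(b)}. Let $G\in D(\delta)$ be invertible in $\M$, and
put $\xi=G\Omega$. There are unitaries $u_t\in\M'$ and arbitrarily large
$t>0$ such that
\begin{equation}\label{cf}
q(u_t^*\xi)+\frac{1-e^{-2\pi t}}2\,q\big((J\xi)^\natural\big)=q(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Put $K=G^*G$ and $\zeta=(J\xi)^\natural$. The closure of
$Y\Omega\mapsto Y^*\xi$ ($Y\in\M'$) is $GS^*$. So the relative modular operator
of $\xi$ and $\Omega$ for the commutant is $\Lambda=SKS^*$. We have
$\Lambda^{1/2}\Omega=\zeta$ and $\Lambda\Omega=K\Omega$, and
$u_t=\Lambda^{it}\Delta^{it}$ is a unitary in $\M'$. Also
$\Omega=SG^*(G^*)^{-1}\Omega$ lies in the range of $(GS^*)^*$, which is the
range of $\Lambda^{1/2}$. Therefore $\Lambda^z\Omega$ is bounded and continuous
for $-1/2\leq\Re z\leq1$, and analytic in the interior. Write
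\[
G_t=\sigma_t(G),\qquad K_t=\sigma_t(K),\qquad
\Omega_t=\Lambda^{-it}\Omega=u_{-t}\Omega .
\]
Then $\Omega_t$ induces $\omega$ on $\M$, and
$\|\Omega_t-\Omega\|\leq C\min(1,|t|)$. Moreover
\begin{equation}\label{vec}
\Lambda^{-it}K\Omega=K_t\Omega_t,\qquad
G_t\Omega_t=\Lambda^{-it}\xi=\Delta^{it}u_t^*\xi .
\end{equation}

Let $B_\epsilon=H(1+\epsilon H)^{-1}$. For $X\in D(\delta)$,
\[
[B_\epsilon,X]=-i(1+\epsilon H)^{-1}\delta(X)(1+\epsilon H)^{-1}.
\]
This has norm at most $\|\delta(X)\|$, and tends strongly to $-i\delta(X)$ as
$\epsilon\to0$. Define
\[
g_\epsilon(z)=\ip{\Lambda^{\bar z}\Omega}{B_\epsilon\Lambda^{1-z}\Omega},
\qquad 0\leq\Re z\leq1 .
\]
This function is bounded, continuous, and analytic in the interior. It is real
on the line $\Re z=1/2$. Since $B_\epsilon\Omega=0$, it is $O(|z|)$ near $0$.
By (\ref{vec}), $g_\epsilon(it)=\ip{\Omega_t}{B_\epsilon K_t\Omega_t}$.

Set $x=e^{2\pi t}$. We have
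$2i\,\Im g_\epsilon(it)=\ip{\Omega_t}{[B_\epsilon,K_t]\Omega_t}$, and this
expression vanishes if $\Omega_t$ is replaced by $\Omega$. Since
$\|\delta(K_t)\|=x\|\delta(K)\|$ and $\omega(\delta(K_t))=0$, it follows that
\begin{equation}\label{im}
|\Im g_\epsilon(it)|\leq Cx\min(1,|t|),\qquad
\lim_{\epsilon\to0}\Im g_\epsilon(it)=0,
\end{equation}
with $C$ independent of $\epsilon$ and $t$. Commuting $B_\epsilon$ past $G_t^*$
gives
\[
g_\epsilon(it)=\ip{G_t\Omega_t}{B_\epsilon G_t\Omega_t}
+\ip{\Omega_t}{[B_\epsilon,G_t^*]G_t\Omega_t},
\]
and the last term tends to
$-i\omega(\delta(G_t^*)G_t)=-q(G_t\Omega)=-xq(\xi)$.

The map $w=e^{-2\pi iz}$ takes the strip $0<\Re z<1/2$ onto the lower
half-plane. It takes $it$ to $x$, and the line $\Re z=1/2$ to the negative
axis. On the lower half-plane define
\[
r_\epsilon(w)=\frac{g_\epsilon(z)-\frac12(1-w)\ip{\zeta}{B_\epsilon\zeta}}{w^2-1}.
\]
The numerator is $O(|w\mp1|)$ near $w=\pm1$, because
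$g_\epsilon(1/2)=\ip{\zeta}{B_\epsilon\zeta}$. So
$|r_\epsilon(w)|\leq C_\epsilon/(1+|w|)$. By Cauchy's theorem
$\int_\RR r_\epsilon^2=0$, and hence the real and imaginary parts of
$r_\epsilon$ have the same norm in $L^2(\RR)$. The imaginary part vanishes on
the negative axis. On the positive axis, by (\ref{im}), it is bounded by
$C'/(1+x)$ uniformly in $\epsilon$ and tends to $0$ for $x\neq1$. Therefore
$r_\epsilon\to0$ in $L^2(\RR)$, and so almost everywhere along some sequence
$\epsilon\to0$. Along that sequence, for almost every $x>1$,
\[
\ip{G_t\Omega_t}{B_\epsilon G_t\Omega_t}
+\frac{x-1}2\ip{\zeta}{B_\epsilon\zeta}\longrightarrow xq(\xi).
\]
By monotone convergence the left-hand side tends to
$q(G_t\Omega_t)+\frac12(x-1)q(\zeta)$. By (\ref{vec}) and (\ref{scale}),
$q(G_t\Omega_t)=xq(u_t^*\xi)$. Dividing by $x$ gives (\ref{cf}).
\end{proof}

\begin{theorem}\label{form}
If {\rm(a)} and {\rm(b)} hold and $D(\delta)\Omega$ is a core for $H^{1/2}$,
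then $U(a)\M U(-a)\subset\M$ for all $a\geq0$.
\end{theorem}

\begin{proof}
Letting $t\to\infty$ in (\ref{cf}) gives $q((J\xi)^\natural)\leq2q(\xi)$ for
$\xi=G\Omega$ with $G\in D(\delta)$ invertible. For general
$\xi\in D(\delta)\Omega$, apply this to $\xi^\epsilon$ in the amplified system.
Since $\tilde q(\xi^\epsilon)=q(\xi)$, the limits (\ref{amp}) and
semicontinuity give the same inequality for $\xi$. By $(C_{1/2})$, (\ref{ay})
and semicontinuity, it then holds for all $\xi\in\H$. As $q\circ J=q$ by
Lemma \ref{tcp}, we have
\begin{equation}\label{weak}
q(\xi^\natural)\leq2q(\xi)\qquad(\xi\in\H).
\end{equation}

Now return to $\xi=G\Omega$ with $G$ invertible. Since
$(u_t^*\xi)^\natural=\xi^\natural$, inequality (\ref{weak}) gives
$q(u_t^*\xi)\geq\frac12q(\xi^\natural)$. Insert this in (\ref{cf}) and let
$t\to\infty$. The result is
\begin{equation}\label{strong}
q(\xi^\natural)+q\big((J\xi)^\natural\big)\leq2q(\xi).
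\end{equation}
The amplified system satisfies the hypotheses of the theorem, so
(\ref{strong}) holds there too. The limiting argument just used therefore
extends (\ref{strong}) to all $\xi\in\H$. In particular
$q(\xi_++\xi_-)\leq q(\xi)$ whenever $J\xi=\xi$.

Next we use the Beurling--Deny argument (see \cite{Ci} for standard forms). Let
$\eta\in\P$ and $\lambda>0$. The vector $\xi=(1+\lambda H)^{-1}\eta$ is fixed
by $J$, and is the unique minimizer of $\lambda q(\xi)+\|\xi-\eta\|^2$.
Replacing $\xi$ by $\xi_++\xi_-$ increases neither term, since
$\ip{\xi_-}{\eta}\geq0$. Hence $\xi\in\P$. It follows that
$e^{-aH}\P\subset\P$ for $a\geq0$.

Fix $a\geq0$. Since $e^{-aH}\Omega=\Omega$, the operator $e^{-aH}$ preserves
$\P\cap(\Omega-\P)$. So there is a positive unital linear map
$\alpha:\M\to\M$ with
$e^{-aH}\Delta^{1/4}X\Omega=\Delta^{1/4}\alpha(X)\Omega$. By Lemma \ref{tcp},
$\alpha(X)\Omega=U(a)X\Omega$. The same argument in the amplified system shows
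that $\alpha$ is $2$-positive, so $\alpha(X^*X)\geq\alpha(X)^*\alpha(X)$. The
faithful functional $\omega$ takes the value $\|X\Omega\|^2$ on both sides, so
they are equal. By polarization $\alpha$ is multiplicative. Thus
$\alpha(X)U(a)Y\Omega=U(a)XY\Omega$ for all $X,Y\in\M$, and
$U(a)XU(-a)=\alpha(X)\in\M$.
\end{proof}

\begin{theorem}\label{sharp2}
There is a system in which {\rm(a)}, {\rm(b)}, {\rm(d)} and the TCP relation
hold, and $(C_s)$ holds for every $s<1/2$, but {\rm(c)} fails.
\end{theorem}

\begin{proof}
We use Lemma \ref{fock} with $\theta=1$. Let ${\bf k}_1$ and ${\bf k}_2$ be the
$\ell^2$ spaces over the odd and the even positive integers, and let
$ke_n=N_ne_n$. Put $\h_i=L^2(\RR,dx;{\bf k}_i)$, and let $\h_{\bar\imath}$ be a
second copy of $\h_i$. Let $j$ be complex conjugation followed by the exchange
of the copies. On each summand set
\[
(d^{it}f)(x)=f(x-2\pi t),\qquad (pf)(x)=e^xkf(x),
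\]
so that $d^{it}pd^{-it}=e^{-2\pi t}p$.

Define $\ell_i(u)=\sum_n\mu_n^{1/2}u_n$ on $D(k^{1/2})\subset{\bf k}_i$, and
let $K_i$ consist of the finitely supported vectors in $\ker\ell_i$. For
$s<1/2$ we have $N_n^s/\mu_n^{1/2}\to0$. As in Theorem \ref{sharp1}, $K_i$ is
therefore a core for $k^s$. Let $\cal G$ be the span of the functions
$e^{-x^2+\beta x}$ with $\beta$ complex, and put $D_i={\cal G}\odot K_i$. Since
$\cal G$ is a core for every power of $e^x$, the space $D_i$ is a core for
$p_i^s$. On $D$ and $pD$ we have $(d^{1/2}f)(x)=f(x+i\pi)$, and (i) follows.

Identify $\h_1\otimes\h_2$ with $L^2(\RR^2;{\bf k}_1\otimes{\bf k}_2)$. The
operator $h_0$ multiplies $\psi_{mn}(x,y)$ by $e^xN_m+e^yN_n$. On its form
domain define
\[
V(\psi)=\iint\min(e^x,e^y)\,
\Big|\sum_{m,n}(\mu_m\mu_n)^{1/2}\psi_{mn}(x,y)\Big|^2dx\,dy .
\]
Because $m$ is odd and $n$ is even,
\[
C:=\sum_{m,n}\frac{\mu_m\mu_n}{N_m+N_n}
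\leq\sum_{r\geq1}rN_{r-1}e^{-N_{r-1}}<\infty .
\]
The Cauchy--Schwarz inequality gives $0\leq V(\psi)\leq C\|h_0^{1/2}\psi\|^2$.
So $\|h_0^{1/2}\psi\|^2+V(\psi)$ is the closed form of an operator $h$ with
$h_0\leq h\leq(1+C)h_0$. The form $V$ is nonzero, but it vanishes on
$D_1\odot D(p_2)+D(p_1)\odot D_2$. This gives (ii). For $s<1/2$ the graph norms
of $h^s$ and $h_0^s$ are equivalent, by the L\"owner--Heinz inequality. Since
$D_1\odot D_2$ is a core for $h_0^s$, condition (iii) holds.

Under $d^{it}\otimes d^{it}$ the form $V$ scales exactly as the form of $h_0$
does. Hence $H$ satisfies (a). It is positive, $H\Omega=0$, and $JHJ=H$. Lemma
\ref{fock} completes the proof.
\end{proof}

We can now state the sharp form of Davidson's main theorem.

\begin{theorem}\label{omnibus}
Suppose that $D(\delta)\Omega$ is a core for $|H|^{1/2}$. Then any three of
{\rm(a)--(d)} imply the fourth, together with $JU(a)J=U(-a)$. More precisely,
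{\rm(a)} implies {\rm(d)}, and under {\rm(a)} the conditions {\rm(b)} and
{\rm(c)} are equivalent. The same statements hold with $e^{2\pi t}$ in place of
$e^{-2\pi t}$ in {\rm(a)}, and $H\leq0$ in {\rm(b)}.

The core hypothesis is necessary for {\rm(a)--(d)} to hold together. It cannot
be replaced by the assumption that $D(\delta)\Omega$ is a core for $|H|^s$ for
every $s<1/2$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{form} with the results of \cite{Bo,Wi,Da} recalled in the
introduction. For the version with reversed signs, apply this to the algebra
$\M'=J\M J$ and the group $JU(a)J$. The modular operator is then $\Delta^{-1}$,
the generator is $-JHJ$, and the derivation has domain $JD(\delta)J$. The last
two assertions follow from Lemma \ref{nec} and Theorem \ref{sharp2}.
\end{proof}

A positive symmetric operator need not be essentially self-adjoint, but its
domain is always a form core for its Friedrichs extension. Theorem \ref{form}
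therefore yields an existence theorem with no core hypothesis.

\begin{theorem}\label{fried}
Let $\A\subset\M$ be a unital $*$-subalgebra, invariant under $\sigma_t$, for
which $\Omega$ is cyclic. Let $\delta_0:\A\to\M$ be a $*$-derivation such that
\[
\delta_0\circ\sigma_t=e^{2\pi t}\sigma_t\circ\delta_0,\qquad
-i\omega(X^*\delta_0(X))\geq0\quad(X\in\A).
\]
Let $H$ be the Friedrichs extension of the operator
$A:X\Omega\mapsto-i\delta_0(X)\Omega$. Then $U(a)=e^{iaH}$ satisfies
{\rm(a)--(d)}, and $\delta$ extends $\delta_0$.
\end{theorem}

\begin{proof}
The operator $A$ is well defined and positive, and
$\Delta^{it}A\Delta^{-it}=e^{-2\pi t}A$. Its Friedrichs extension thus
satisfies (a) and (b), and has $\A\Omega$ as a form core. By Theorem
\ref{form}, it suffices to show that $\delta$ extends $\delta_0$.

Each $X\in\A$ preserves $D(\bar A)$, with $[\bar A,X]=-i\delta_0(X)$. Suppose
that $\|X\|<1$. The binomial series shows that $Y=(1-X^*X)^{1/2}$ also
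preserves $D(\bar A)$ and has a bounded commutator with $\bar A$. Since
$X^*X+Y^2=1$, we get for $\psi\in\A\Omega$
\[
q(X\psi)\leq q(X\psi)+q(Y\psi)\leq q(\psi)+C\|\psi\|^2 .
\]
So every element of $\A$ acts boundedly on $D(H^{1/2})$. The identity
\[
\ip{H^{1/2}\phi}{H^{1/2}X\psi}-\ip{H^{1/2}X^*\phi}{H^{1/2}\psi}
=-i\ip{\phi}{\delta_0(X)\psi}
\]
therefore extends from $\A\Omega$ to all $\phi,\psi\in D(H^{1/2})$. For
$\psi\in D(H)$ it says that $X\psi\in D(H)$ and
$i[H,X]\psi=\delta_0(X)\psi$.
\end{proof}

In particular, suppose that (a) and (b) hold and $\Omega$ is merely cyclic for
$D(\delta)$. Then $\delta$ extends to the generator of an endomorphism
semigroup. By Theorem \ref{sharp2}, the original group $U(a)$ need not
implement that semigroup.

\section{Local Algebras}

In \cite[Theorem 9]{Da}, isotony of wedge algebras is deduced from Poincar\'e
and TCP covariance in more than one space dimension. That result assumes a
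common operator core for the generators. It also assumes that wedge algebras
are generated by certain intersections for which the vacuum is cyclic. The
results above need only a form core, and the algebra $\M$ of a single wedge.

\begin{theorem}
Let $n\geq1$, and let $T(x)=e^{ix^\mu H_\mu}$ be a strongly continuous unitary
representation of $\RR^{n+1}$ that fixes $\Omega$ and has spectrum in the
closed forward light cone. Suppose that $\Delta^{it}T(x)\Delta^{-it}=T(b_tx)$,
where the boost $b_t$ multiplies $\hat x_1\pm\hat x_0$ by $e^{\mp2\pi t}$ and
fixes $\hat x_2,\dots,\hat x_n$. Let $\delta_\mu$ be the derivation defined by
$H_\mu$, and put $\Gamma=\bigcap_\mu D(\delta_\mu)$. Then
\[
T(x)\M T(-x)\subset\M\quad\text{for all }x\in\overline{W_R}
\]
if and only if $\Gamma\Omega$ is a core for $H_0^{1/2}$.
\end{theorem}

\begin{proof}
Put $P_\pm=H_0\pm H_1$. These commuting operators satisfy
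$0\leq P_\pm\leq2H_0$, and $T(a(\hat x_1\pm\hat x_0))=e^{\pm iaP_\pm}$.

Suppose first that these two groups map $\M$ into itself for $a\geq0$, and that
$\Gamma\Omega$ is dense. The two semigroups commute with every $H_\mu$, so
their Laplace transforms preserve $\Gamma$. Hence $\Gamma\Omega$ is invariant
under $Q=(1-iP_+)^{-1}(1+iP_-)^{-1}$. The operator $(1+H_0)Q$ is bounded with
dense range. So $\Gamma\Omega$ is in fact a core for $H_0$.

Now assume the stated inclusions. Smearing elements of $\M$ with test
functions supported in $W_R$ produces elements of $\Gamma$, and shows that
$\Gamma\Omega$ is dense. By the previous paragraph it is a core for $H_0$, and
hence for $H_0^{1/2}$.

Conversely, let $\Gamma\Omega$ be a core for $H_0^{1/2}$. Then it is a core for
$P_\pm^{1/2}$. The elements of $\Gamma$ preserve $D(H_0)$, which is a core for
$P_\pm$, so they lie in the domains of the derivations defined by $P_\pm$.
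Theorem \ref{omnibus} gives the inclusions for $x=a(\hat x_1\pm\hat x_0)$ with
$a\geq0$. As shown above, $\Gamma\Omega$ is then a core for $H_0$. Since
$|H_\mu|\leq H_0$, it is a core for each $H_\mu$. For $\mu\geq2$ the operator
$H_\mu$ commutes strongly with $\Delta$, so the theorem of \cite{BH} gives
$T(a\hat x_\mu)\M T(-a\hat x_\mu)=\M$ for all real $a$. These translations and
the two lightlike semigroups generate $\overline{W_R}$.
\end{proof}

Two wedges can be nested only if one is a translate of the other. So for a
Poincar\'e covariant family of wedge algebras, with the spectral condition and
with modular groups given by the boosts, isotony is equivalent to this single
form core condition.

\end{document}
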